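\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\F}{\mathcal F}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\hh}{\mathbf h}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Jantzen filtrations of Specht modules in positive characteristic\\ need not be graded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

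\begin{abstract}
We compare the Jantzen filtration of the Specht module for $\FF_p\Si_n$ with the Khovanov--Lauda--Rouquier grading. For Hecke algebras of type $A$ in characteristic zero the two are known to be compatible. We show that this fails in every positive characteristic: there are explicit partitions with eight parts for which a term of the Jantzen filtration admits no grading at all. For large $p$ the same happens with $n=p^{1+o(1)}$, and hence in blocks of abelian defect. It follows that the Jantzen--Schaper sum formula does not lift to a graded sum formula for the same filtration. It also follows that the Jantzen filtration is not intrinsic: it is moved by automorphisms of $\ov{\FF}_p\Si_n$ that fix all Specht modules and all simple modules.
\end{abstract}

\section{Introduction}

The group algebra $\FF_p\Si_n$ of the symmetric group is a basic example of a cellular algebra. Its cell modules, the Specht modules $\ov S^\lambda$, carry two structures that are used for calculating decomposition numbers. The older one is the Jantzen filtration
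\[
\ov S^\lambda=J^0(\lambda)\supseteq J^1(\lambda)\supseteq J^2(\lambda)\supseteq\cdots,
\]
which records the powers of $p$ that divide the bilinear form. The Jantzen--Schaper formula \cite{Sch} gives the sum of its terms in the Grothendieck group. The newer one is the $\mathbb Z$-grading coming from Brundan and Kleshchev's isomorphism with a Khovanov--Lauda--Rouquier (KLR) algebra, see \cite{BK2}, \cite{BKW}, \cite{HM}.

\medskip
One would like to combine the two. Hern\'andez Caro and Ryom-Hansen did so in \cite{HR} for the Soergel calculus of type $\tilde A_1$ over $\mathbb C$. They obtained a Jantzen filtration by graded submodules, with a sum formula in the graded Grothendieck group. They stressed the value that graded versions of the classical sum formulas, such as those in \cite{A} and \cite{Ma}, would have, and proposed their formula as an indication of what to expect. For such a formula to make sense, the terms of the classical filtration must be graded modules.

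\medskip
In characteristic zero this is the case. By a theorem of Shan \cite{Sh}, the Jantzen filtration of a Weyl module for the $q$-Schur algebra at a complex root of unity is its grading filtration. The result passes to Specht modules, see the introduction of \cite{Ma}. Williamson's local Hodge theory \cite{W} gives the analogue for Soergel bimodules. In characteristic $p$ there is evidence as well. Mathas \cite{Ma} has rewritten the Jantzen--Schaper formula in terms of graded decomposition numbers, although by an argument that makes no direct connection between the filtration and the grading. Moreover, for partitions with two parts, the Temperley--Lieb case studied in \cite{MSS}, every submodule of $\ov S^\lambda$ is graded. To our knowledge, the general case has been open.

\medskip
In this paper we settle it in the negative. Our main result, Theorem \ref{main}, has two parts.
\begin{description}
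\item[a)] Let $p$ be any prime and let $\lambda$ be any partition with eight parts such that
\begin{equation}\label{eight}
\lambda\equiv(p-7,\ p-6,\ p-p^2-5,\ p^2-4,\ -2,\ p-1,\ p,\ p+1)\pmod{p^4}.
\end{equation}
Then $J^6(\lambda)$ is not a graded submodule of $\ov S^\lambda$. It is not even isomorphic to a graded module.
\item[b)] For every large prime $p$, a non-gradable term $J^k(\lambda)$ occurs for some $n\le p\cdot2^{5\sqrt{\log_2p}}$.
\end{description}
In {\bf b)} the exponent of $p$ is optimal, since $\FF_p\Si_n$ is semisimple for $n<p$. Also $n<p^2$, so the defect groups are abelian, and the sum formula is the same as for the Hecke algebra at a complex $p$th root of unity. The failure is therefore not caused by small primes, nor by hook lengths divisible by $p^2$.

\medskip
As a consequence, we show in Corollary \ref{intrinsic} that the Jantzen filtration cannot be recovered from the algebra $\ov\FF_p\Si_n$ and its Specht modules. In particular it has no description in terms of radicals, socles, or images of homomorphisms between Specht modules. Corollary \ref{weyl} transfers the main result to Weyl modules.

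\medskip
The proof uses an exact functor $\F$, made from one restriction, one induction and an idempotent. It takes values in modules over $\FF_p[y,z]$ and sends graded modules to graded modules, with $\deg y=\deg z=2$. For a suitable class of partitions we find a basis of $\F(S^\lambda)$ and calculate enough of its Gram matrix. The outcome is that $\F(J^k(\lambda))$ satisfies a relation
\[
z^b+\gamma y^{b+1}=0
\]
in which neither term is zero. This is impossible in a graded module.

\medskip
Polynomials in Jucys--Murphy elements, acting on restricted and induced Specht modules, were applied to Jantzen filtrations by Ellers and Murray \cite{EM2} and by Lyle and Mathas \cite{LM}. We rely on the minimal polynomials found in \cite{EM1}. K\"unzer and Mathas \cite{KM} showed that Gram matrices of Specht modules need not be diagonalizable over $\mathbb Z[q,q^{-1}]$, and Williamson \cite{W} showed that the Jantzen filtration of a Verma module depends on the direction of deformation. Our choice of $\F$ was suggested by the local intersection forms of \cite{W}, with the roots replaced by $p$-adic numbers, but the proofs use no geometry.

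\medskip
The paper is organized as follows. Section \ref{notation} fixes notation and states the known results that we need. In section \ref{restriction} we introduce $\F$ and describe the $\mathbb Z_p[y,z]$-module $N=\F(S^\lambda)$. Its bilinear form is calculated in section \ref{form}. Section \ref{criterion} turns this calculation into a criterion on the contents of $\lambda$ and constructs partitions that satisfy it. The consequences for filtrations and sum formulas are drawn in section \ref{final}.

\section{Specht modules, Jantzen filtrations and gradings}\label{notation}

Let $p$ be a prime and set $\OO:=\mathbb Z_p$, $K:=\mathbb Q_p$ and $\FF:=\FF_p$. We write $\val$ for the $p$-adic valuation and use a bar for reduction modulo $p$. For an $\OO$-lattice $Y$ with a symmetric bilinear form we set
\[
Y(k):=\{u\in Y\mid \langle u,Y\rangle\subseteq p^k\OO\}.
\]

For $\lambda\vdash n$, let $S^\lambda$ be the Specht lattice of \cite{J1} for $\OO\Si_n$. Its form is the restriction of the form that makes the tabloids orthonormal. The \emph{Jantzen filtration} is given by
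\[
J^k(\lambda):=(S^\lambda(k)+pS^\lambda)/pS^\lambda .
\]
If $\mu$ is $p$-regular, then $D^\mu:=\ov S^\mu/J^1(\mu)$ is the head of $\ov S^\mu$, and is absolutely simple and self-dual. Let $P^\mu$ be its projective cover over $\OO\Si_n$. We have
\begin{equation}\label{triang}
[\ov S^\mu:D^\mu]=1,\qquad [\ov S^\nu:D^\mu]\ne0\ \Longrightarrow\ \nu\trianglelefteq\mu .
\end{equation}

The node in row $j$ and column $c$ has \emph{content} $c-j$. It is an \emph{$i$-node} if its content is $i$ modulo $p$. Its hook length is denoted $h_{jc}$. We write $\lambda\pm\epsilon_j$ for $\lambda$ with a node added to, or removed from, row $j$. Let $L_k:=\sum_{j<k}(j\,k)$ be the Jucys--Murphy elements. The central element $\Omega:=L_1+\cdots+L_n$ acts on $S^\lambda$ by the sum $c(\lambda)$ of the contents. For $\mathbf i\in\FF^n$, let $e(\mathbf i)\in\FF\Si_n$ be the projection on the joint generalized eigenspace of the $L_k$ with eigenvalues $i_k$.

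\begin{definition}\label{admissible}
A $\mathbb Z$-grading on $\FF\Si_n$ is \emph{admissible} if $\FF\Si_{n-1}$ is a graded subalgebra, each $e(\mathbf i)$ has degree $0$, and each $(L_k-i_k)e(\mathbf i)$ has degree $2$. A module is \emph{gradable} if it can be made into a graded module for some admissible grading.
\end{definition}

The KLR grading is admissible, for any of the choices made in \cite{BK2}; see also \cite{BK3}. Specht modules and simple modules can be graded with respect to it \cite{BKW}, \cite{KMR}.

\medskip
We need the following known results. Here $\Res$ and $\Ind$ refer to $\Si_{n-1}\subset\Si_n$.

\begin{theorem}\label{known}
Let $\lambda\vdash n$ and $\sigma\vdash n-1$.
\begin{description}
\item[a)] {\rm(\cite[9.3, 17.14]{J1})} The lattices $\Res S^\lambda$ and $\Ind S^\sigma$ have filtrations whose factors are the Specht lattices $S^{\lambda-\epsilon_j}$ and $S^{\sigma+\epsilon_j}$, respectively, each occurring once. In both cases the least dominant partition labels the submodule, and dominance increases along the filtration.
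\item[b)] {\rm(\cite{JMu}, \cite{Mu})} Identify the factor $S^{\lambda-\epsilon_t}$ of $\Res S^\lambda$ with its orthogonal projection to the corresponding summand of $K\otimes S^\lambda$. The form of $S^\lambda$ restricts on it to the form of $S^{\lambda-\epsilon_t}$ multiplied by
$\prod_{j<t}h_{j\lambda_t}/(h_{j\lambda_t}-1)$.
\item[c)] {\rm(\cite[\S2]{EM1})} For every $p$, the minimal polynomial of $L_n$ on $\Res\ov S^\lambda$, and that of $\Omega$ on $\Ind\ov S^\sigma$, is the product of one linear factor for each factor of the filtration in {\bf a)}.
\item[d)] {\rm(\cite{J2})} If $\mu$ is $p$-regular and $\lambda_1=\mu_1$, then $[\ov S^\lambda:D^\mu]$ is unchanged by deleting the first row of both partitions.
\item[e)] {\rm(\cite{BK1})} Suppose that $\mu$ is obtained from $\sigma$ by adding an $i$-node $B$, and that both partitions are $p$-regular. If $[\Ind D^\sigma:D^\mu]\neq0$ then $B$ is conormal for $\sigma$. In particular, below $B$ the partition $\sigma$ has at least as many addable as removable $i$-nodes.
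\item[f)] {\rm(\cite{Sch}, \cite{JMa})} In the Grothendieck group,
\begin{equation}\label{JS}
\sum_{k>0}[J^k(\lambda)]=\sum_{j<l}\ \sum_{c=1}^{\lambda_l}(\val h_{jc}-\val h_{lc})\ \chi\bigl(\lambda+h_{lc}(\epsilon_j-\epsilon_l)\bigr).
\end{equation}
Here $\chi(\tau)=0$ if the numbers $\tau_s-s$, $s\ge1$, are not distinct. Otherwise $\chi(\tau)=\pm[\ov S^\nu]$, where $(\nu_s-s)$ is their decreasing rearrangement and the sign is that of the rearrangement.
\end{description}
\end{theorem}

The filtrations in {\bf a)} are defined over $\mathbb Z$, and the statement in \cite{J1} holds over every field. It therefore holds over $\OO$.

\section{Restriction and induction of $S^\lambda$}\label{restriction}

Fix integers $d,b\ge1$ and set
\[
t:=d+b+1,\qquad r:=t+b+2.
\]
For a partition $\lambda$ with $r$ parts, define
\begin{equation}\label{contents}
c_j:=\begin{cases}\lambda_j+1-j&\text{if }1\le j<t,\\ \lambda_j-j&\text{if }t\le j\le r,\end{cases}
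\qquad\qquad a_j:=c_j-c_t .
\end{equation}
Thus $c_j$ is the content of the addable node of row $j$ if $j<t$, and of the removable node if $j\geq t$.

\begin{definition}
We say that $\lambda$ is \emph{separated of type $(d,b)$} if $\lambda_j-\lambda_{j+1}\ge2$ for $1\le j\le r$, all $a_j$ are divisible by $p$, and $\lambda_r$ is not divisible by $p$.
\end{definition}

In this section and the next, $\lambda\vdash n$ is separated of type $(d,b)$ and $i$ is the common residue of the $c_j$. The addable $i$-nodes of $\lambda$ are exactly those in the rows $j<t$, since $p\nmid\lambda_r$ excludes row $r+1$. The removable $i$-nodes are exactly those in the rows $j\ge t$. We introduce the polynomials
\begin{equation}\label{polys}
U:=\prod_{j\le d}(T-a_j),\qquad Z:=\prod_{d<j<t}(T-a_j),\qquad X:=\prod_{j>t}(T-a_j),\qquad R:=TX,
\end{equation}
of degrees $d$, $b$, $b+2$ and $b+3$. We also set
\[
\sigma:=\lambda-\epsilon_t,\qquad \mu:=\sigma+\epsilon_{d+1}.
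\]
The partitions $\lambda,\sigma,\mu$ have distinct parts and so are $p$-regular. Comparing partial sums, we get for $j<l$ that
\begin{equation}\label{dom}
\lambda+\epsilon_j-\epsilon_l\trianglelefteq\mu\quad\Longleftrightarrow\quad d<j<l\le t .
\end{equation}

Let $Y$ be a module in the block of $\lambda$. We write $EY$ for the summand of $\Res Y$ cut out by the idempotent of $\OO[L_n]$ that belongs to the eigenvalues of residue $i$. We write $F$ for $\Ind$ followed by projection on the block of $\lambda$. Choose an idempotent $\varepsilon$ with $\OO\Si_n\varepsilon\cong P^\mu$ and define the exact functor
\begin{equation}
\F(Y):=\varepsilon\,FE\,Y .
\end{equation}
The $\Si_n$-module $FEY$ has two commuting endomorphisms that are natural in $Y$:
\begin{equation}
y:=F\bigl((L_n-c_t)|_{EY}\bigr),\qquad z:=\Omega-c(\lambda).
\end{equation}
They make $\F(Y)$ into an $\OO[y,z]$-module. Up to isomorphism it does not depend on the choice of $\varepsilon$.

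\begin{lemma}\label{homog}
If $Y$ is a gradable $\FF\Si_n$-module in the block of $\lambda$, then the annihilator of $\F(Y)$ in $\FF[y,z]$ is a homogeneous ideal, where $\deg y=\deg z=2$.
\end{lemma}
\begin{proof}
Fix an admissible grading and a compatible grading on $Y$. Every primitive idempotent of a finite dimensional $\mathbb Z$-graded algebra is conjugate to one of degree $0$, see \cite{GG}, so we may assume that $\ov\varepsilon$ has degree $0$. The idempotents defining $E$ and $F$ are sums of $e(\mathbf i)$'s, and $\FF\Si_{n-1}$ is a graded subalgebra. Hence $\F(Y)$ is graded. By Definition \ref{admissible}, $y$ has degree $2$. On the block of $\lambda$ we have $z=\sum_{\mathbf i,k}(L_k-i_k)e(\mathbf i)$, which also has degree $2$.
\end{proof}

Our aim is to describe
\[
M:=FES^\lambda\qquad\text{and}\qquad N:=\F(S^\lambda)=\varepsilon M .
\]
By Theorem \ref{known} {\bf a)}, $ES^\lambda$ has factors $S^{\lambda-\epsilon_l}$ for $l\ge t$, and $L_n-c_t$ acts on them by the distinct numbers $a_l$. The first factor is the submodule $S^\sigma=\ker(L_n-c_t)$. We set
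\[
M_0:=FS^\sigma=\ker(y|_M),\qquad N_0:=\varepsilon M_0 .
\]
Again by Theorem \ref{known} {\bf a)}, there is a filtration
\begin{equation}\label{Gfilt}
0=G_{-1}\subset G_0\subset\cdots\subset G_{t-1}=M_0,\qquad G_l/G_{l-1}\cong S^{\sigma+\epsilon_{t-l}},
\end{equation}
and $z$ acts on $G_l/G_{l-1}$ by $a_{t-l}$. Note that $G_0\cong S^\lambda$ and $G_b/G_{b-1}\cong S^\mu$.

\begin{lemma}\label{Nzero}
\begin{description}
\item[a)] For $d<j\le t$ we have $[\ov S^{\sigma+\epsilon_j}:D^\mu]=1$. In particular $\varepsilon S^\lambda$ has rank one.
\item[b)] $N_0$ is free of rank one over $\OO[z]/(zZ(z))$, and $Z(z)N_0=\varepsilon G_0$.
\end{description}
\end{lemma}
\begin{proof}
We first show that the multiplicities in {\bf a)} are at most one. Put $\nu:=\sigma+\epsilon_j$, and let a hat denote deletion of the first $d$ rows. Then $\hat\mu=\hat\sigma+\epsilon_1$, so $S^{\hat\mu}$ is a quotient of $\Ind S^{\hat\sigma}$. Hence $P^{\hat\mu}$ is a summand of $\Ind P^{\hat\sigma}$. Using Theorem \ref{known} {\bf d)} we get
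\[
[\ov S^\nu:D^\mu]=[\ov S^{\hat\nu}:D^{\hat\mu}]\le[\Res\ov S^{\hat\nu}:D^{\hat\sigma}].
\]
The Specht factors of $\Res\ov S^{\hat\nu}$ in the block of $\hat\sigma$ correspond to the removable $i$-nodes of $\nu$. These lie in row $j$ and in the rows $l>t$. The first gives $\hat\sigma$, and the others give partitions that strictly dominate $\hat\sigma$. By \eqref{triang} the right hand side is $1$.

By \eqref{triang} and \eqref{dom} we have $N_0=\varepsilon G_b$, which therefore has rank at most $b+1$. Theorem \ref{known} {\bf c)} gives $z^{t-1}\ov M_0\ne0$. Since $z\ov G_l\subseteq\ov G_{l-1}$ and $t-1=d+b$, we deduce that $z^b\ov G_b\ne0$. The endomorphism $z^b$ of $\ov G_b$ factors through $\ov G_b/\ov G_{b-1}\cong\ov S^\mu$, and this module is generated by $\varepsilon\ov S^\mu$. Hence $z^b\ov N_0\ne0$.

As $z$ is nilpotent on $\ov N_0$, it follows that $\ov N_0$ has dimension $b+1$ and is cyclic over $\FF[z]$. This proves {\bf a)}. By Nakayama's Lemma $N_0$ is cyclic over $\OO[z]$. It is killed by the monic polynomial $zZ(z)$ of degree $b+1$, so it is free over $\OO[z]/(zZ(z))$. Finally, $Z(z)N_0=\ker(z|_{N_0})=\varepsilon G_0$.
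\end{proof}

Fix a generator $v$ of $\varepsilon S^\lambda$. Let $\pi$ be the projection $S^\lambda\to ES^\lambda$, and let
\[
\eta:S^\lambda\to M,\qquad \eta(u):=\sum_{g\in\Si_n/\Si_{n-1}}g\otimes\pi(g^{-1}u)
\]
be the unit of the adjunction between $E$ and $F$. We set $\uu:=\eta(v)\in N$.

\begin{theorem}\label{basis}
There is a generator $\ww$ of the $\OO[z]$-module $N_0$ such that the following hold.
\begin{description}
\item[a)] $z\uu=0$, $\ y\ww=0$ and $X(y)\uu=Z(z)\ww$.
\item[b)] The elements $\uu,y\uu,\ldots,y^{b+1}\uu,\ \ww,z\ww,\ldots,z^b\ww$ form an $\OO$-basis for $N$.
\end{description}
\end{theorem}
\begin{proof}
The lattice $\End(ES^\lambda)$ has rank $b+3$. By Theorem \ref{known} {\bf c)}, the powers $(L_n-c_t)^j$ with $0\le j\le b+2$ are linearly independent modulo $p$, so they form a basis for it. By adjunction,
\begin{equation}\label{homs}
\Hom(S^\lambda,M)=\OO[y]\eta\cong\OO[y]/(yX(y)).
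\end{equation}
The submodule $\Hom(S^\lambda,M_0)$ is the kernel of $y$ on \eqref{homs}, so it equals $\OO X(y)\eta$. It also equals $\Hom(S^\lambda,G_0)$, which is generated by an isomorphism. Therefore $X(y)\uu$ generates $\varepsilon G_0$. By Lemma \ref{Nzero} {\bf b)}, we can scale a generator $\ww$ of $N_0$ by a unit so that $Z(z)\ww=X(y)\uu$. We have $y\ww=0$ since $\ww\in M_0$, and $z\uu=0$ since $\Omega$ acts on $S^\lambda$ by $c(\lambda)$. This proves {\bf a)}.

For {\bf b)}, consider lattices $Y$ all of whose constituents over $K$ are labelled by partitions $\trianglerighteq\lambda$. By \eqref{triang} and Brauer reciprocity, the constituents of the kernel of $P^\lambda\to S^\lambda$ are labelled by partitions strictly dominated by $\lambda$. Hence $\Hom(S^\lambda,Y)=\Hom(P^\lambda,Y)$, and $\Hom(S^\lambda,-)$ is exact on such lattices.

The lattice $M/M_0=F(ES^\lambda/S^\sigma)$ has a filtration whose factors are $b+2$ copies of $S^\lambda$ together with the $S^{\lambda+\epsilon_j-\epsilon_l}$ for $j<t<l$. Consider the map
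\[
\Hom(S^\lambda,Y)\to\varepsilon Y,\qquad f\mapsto f(v).
\]
It is bijective for $Y=S^\lambda$. For the other factors both sides are zero, by \eqref{dom}. By exactness it is bijective for $Y=M/M_0$, and $\Hom(S^\lambda,M)$ maps onto $\Hom(S^\lambda,M/M_0)$. Thus $N/N_0$ is free of rank $b+2$ over $\OO$, is generated by $\uu$ over $\OO[y]$, and is killed by $X(y)$. So $\uu,\ldots,y^{b+1}\uu$ give a basis for $N/N_0$, and {\bf b)} follows from Lemma \ref{Nzero} {\bf b)}.
\end{proof}

\section{Determination of the bilinear form on $N$}\label{form}

We give an induced lattice the form for which it is the orthogonal sum of its coset components. The idempotents defining $E$ and $F$ are self-adjoint. Hence $M$ inherits a symmetric invariant form from $S^\lambda$, the operators $y$ and $z$ are self-adjoint, and $M(k)=FE(S^\lambda(k))$.

Let $*$ be the anti-involution $g\mapsto g^{-1}$ of $\OO\Si_n$. Since $D^\mu$ is self-dual, there is a unit $\alpha\in\OO\Si_n$ with $\varepsilon^*=\alpha\varepsilon\alpha^{-1}$. For any lattice $Y$ with an invariant form we define
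\[
(u,u'):=\langle u,\alpha u'\rangle\qquad\text{for }u,u'\in\varepsilon Y .
\]
For $u\in\varepsilon Y$ we have $\langle u,Y\rangle=\langle u,\varepsilon^*Y\rangle=(u,\varepsilon Y)$, and so
\begin{equation}\label{trunc}
\varepsilon Y(k)=\{u\in\varepsilon Y\mid(u,\varepsilon Y)\subseteq p^k\OO\}.
\end{equation}

On $N$, the operators $y$ and $z$ are self-adjoint for $(\cdot,\cdot)$, since they commute with $\alpha$. Their joint eigenvalues are $(a_l,0)$ for $l\ge t$ and $(0,a_j)$ for $d<j<t$, each with multiplicity one. So $K\otimes N$ has an orthogonal basis, and $(\cdot,\cdot)$ is symmetric on $N$. By \eqref{trunc} and the exactness of $\F$,
\begin{equation}\label{FJ}
\F(J^k(\lambda))=(N(k)+pN)/pN .
\end{equation}

\begin{lemma}\label{delta}
The number $\delta:=(v,v)$ satisfies $\val\delta=\val Z(0)$.
\end{lemma}
\begin{proof}
By \eqref{trunc}, $\val\delta$ is the multiplicity of $D^\mu$ in \eqref{JS}. Consider a non-zero term $\chi=\pm[\ov S^\nu]$ of that formula, indexed by $j,l,c$. We have
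$\nu_1+\cdots+\nu_j\ge\lambda_1+\cdots+\lambda_j+h_{lc}$.
Hence $\nu\trianglelefteq\mu$ forces $h_{lc}=1$. Then $c=\lambda_l$ and $\nu=\lambda+\epsilon_j-\epsilon_l$, where $d<j<l\le t$ by \eqref{dom}.

If $l<t$, then $h_{jc}=a_j-a_l+1$ is a unit and the coefficient of the term is zero. If $l=t$, then $h_{jc}=a_j$, and $D^\mu$ occurs once in $\ov S^\nu$ by Lemma \ref{Nzero} {\bf a)}. The total is $\sum_{d<j<t}\val a_j=\val Z(0)$.
\end{proof}

We define integers $\psi_j$ by expanding in powers of $T^{-1}$:
\begin{equation}\label{psi}
\frac{UZ}{R}=\text{polynomial}+\sum_{j\ge0}\psi_jT^{-j-1}.
\end{equation}
By partial fractions, $\psi_j=\sum_{l\ge t}a_l^j\,U(a_l)Z(a_l)/R'(a_l)$. We also set
\begin{equation}
\kappa:=\val U(0),\qquad k_0:=\val\bigl(U(0)Z(0)\bigr)=\kappa+\val\delta .
\end{equation}
The next Theorem is the central calculation of the paper.

\begin{theorem}\label{gram}
There is a polynomial $\omega=\sum_s\omega_sT^s\in\OO[T]$, with $\omega_0$ a unit, such that the following hold.
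\begin{description}
\item[a)] $(y^j\uu,y^l\uu)=\delta\sum_s\omega_s\psi_{j+l+s}$ for all $j,l\ge0$.
\item[b)] $(\uu,\ww)=\delta\,\omega_0\,U(0)$, and $(y^j\uu,z^l\ww)=0$ if $j+l>0$.
\item[c)] $(N_0,N_0)\subseteq p^{k_0+1}\OO$.
\end{description}
\end{theorem}
\begin{proof}
We first prove {\bf a)}. Let $f\in\OO[T]$ and let $\eta^*$ be the adjoint of $\eta$ over $K$. The endomorphism
\[
\eta^*f(y)\eta=\sum_{g\in\Si_n/\Si_{n-1}}g\,f(L_n-c_t)\,\pi\,g^{-1}
\]
of $K\otimes S^\lambda$ is a scalar, by Schur's Lemma. Taking traces, we find
\begin{equation}\label{trace}
(\uu,f(y)\uu)=\delta\sum_{l\ge t}f(a_l)\,\frac{n\dim S^{\lambda-\epsilon_l}}{\dim S^\lambda}.
\end{equation}
Put $\beta_j:=\lambda_j-j+r$. Then $\beta_j=\beta_t+a_j$ for $j\ge t$ and $\beta_j=\beta_t+a_j-1$ for $j<t$. From the dimension formula $\dim S^\lambda=n!\prod_{j<l}(\beta_j-\beta_l)/\prod_j\beta_j!$ we get, for $l\ge t$,
\begin{equation}\label{hook}
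\frac{n\dim S^{\lambda-\epsilon_l}}{\dim S^\lambda}
=\beta_l\prod_{j\ne l}\frac{\beta_l-\beta_j-1}{\beta_l-\beta_j}
=-\frac{(a_l+\beta_t)\,R(a_l-1)}{U(a_l+1)Z(a_l+1)}\cdot\frac{U(a_l)Z(a_l)}{R'(a_l)} .
\end{equation}
The ring $\OO[T]/(R)$ is local with maximal ideal $(p,T)$, and $\beta_t\equiv\lambda_r\not\equiv0\pmod p$. Hence
\[
-\frac{(T+\beta_t)\,R(T-1)}{U(T+1)Z(T+1)}
\]
is a unit of this ring. Let $\omega$ be a polynomial representing it. Then \eqref{trace} becomes
\begin{equation}\label{trace2}
(\uu,f(y)\uu)=\delta\sum_{l\ge t}f(a_l)\,\omega(a_l)\,\frac{U(a_l)Z(a_l)}{R'(a_l)},
\end{equation}
and {\bf a)} follows on taking a power of $T$ for $f$.

To prove {\bf b)}, take $f=X$ in \eqref{trace2}. Only the term $l=t$ survives, and $R'(0)=X(0)$. Using Theorem \ref{basis} {\bf a)} we get
\[
Z(0)\,(\uu,\ww)=(Z(z)\uu,\ww)=(\uu,Z(z)\ww)=(\uu,X(y)\uu)=\delta\,\omega_0\,U(0)Z(0).
\]
Since $Z(0)\ne0$, this gives the first formula. The second holds because $y\ww=0$ and $z\uu=0$.

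We finally prove {\bf c)}. For $j<t$ we have $h_{j\lambda_t}=a_j$. By Theorem \ref{known} {\bf b)}, the form of $ES^\lambda$ restricts on $S^\sigma$ to $\rho$ times the form of $S^\sigma$, where
\[
\rho=\prod_{j<t}\frac{a_j}{a_j-1},\qquad\val\rho=k_0 .
\]
So the form on $M_0$ is $\rho$ times the induced form on $FS^\sigma$. The radical of the induced form modulo $p$ contains $FJ^1(\sigma)$. Below row $d+1$, the partition $\sigma$ has $b$ addable $i$-nodes and $b+2$ removable $i$-nodes. Theorem \ref{known} {\bf e)} therefore gives $\varepsilon FD^\sigma=0$, that is $\ov N_0\subseteq FJ^1(\sigma)$. Hence $(N_0,N_0)\subseteq p\rho\,\OO$.
\end{proof}

\section{A criterion in terms of the contents of $\lambda$}\label{criterion}

\begin{theorem}\label{crit}
Let $\lambda$ be separated of type $(d,b)$ and suppose that
\begin{equation}\label{H}
\val\psi_0\ge\kappa,\qquad\val\psi_1=\kappa,\qquad\val\psi_j>\kappa\quad\text{for all }j\ge2 .
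\end{equation}
\begin{description}
\item[a)] There is $\gamma\in\FF^\times$ such that $z^b+\gamma y^{b+1}$ annihilates $\F(J^{k_0+1}(\lambda))$, whereas $y^{b+1}$ does not.
\item[b)] The module $J^{k_0+1}(\lambda)$ is not gradable.
\end{description}
\end{theorem}
\begin{proof}
By Theorem \ref{gram} and \eqref{H}, the form $p^{-k_0}(\cdot,\cdot)$ is integral on $N$. By \eqref{FJ}, $\F(J^{k_0+1}(\lambda))$ is the radical of its reduction modulo $p$.

We use the basis of Theorem \ref{basis}. By Theorem \ref{gram} and \eqref{H} again, all basis elements other than $\uu$, $y\uu$ and $\ww$ lie in the radical. On these three elements the reduced form has matrix
\[
\begin{pmatrix}*&\gamma_1&\gamma_2\\ \gamma_1&0&0\\ \gamma_2&0&0\end{pmatrix}
\qquad\text{with }\gamma_1,\gamma_2\in\FF^\times .
\]
Put $\gamma:=\gamma_1/\gamma_2$ and $\hh:=y\uu-\gamma\ww\in\ov N$. The radical is spanned by $\hh$, the $y^j\uu$ with $j\ge2$, and the $z^l\ww$ with $l\ge1$. Since $y\hh=y^2\uu$ and $z\hh=-\gamma z\ww$, it equals $\FF[y,z]\hh$.

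Modulo $p$, the relation $X(y)\uu=Z(z)\ww$ reads $y^{b+2}\uu=z^b\ww$. Therefore
\[
y^{b+1}\hh=z^b\ww\ne0,\qquad z^b\hh=-\gamma z^b\ww .
\]
This proves {\bf a)}. In particular the annihilator of $\F(J^{k_0+1}(\lambda))$ is not homogeneous, and {\bf b)} follows from Lemma \ref{homog}.
\end{proof}

It remains to find partitions that satisfy \eqref{H}. We give two constructions.

\begin{lemma}\label{eightrows}
Every partition with eight parts that satisfies \eqref{eight} is separated of type $(3,1)$ and satisfies \eqref{H}, with $k_0=5$.
\end{lemma}
\begin{proof}
None of the differences $\lambda_j-\lambda_{j+1}$, $1\le j\le8$, is congruent to $0$ or $1$ modulo $p^4$, and $\lambda_8\equiv1\pmod p$. From \eqref{contents}, with $t=5$, we get
\[
(a_1,\ldots,a_8)\equiv(p,\ p,\ p-p^2,\ p^2,\ 0,\ p,\ p,\ p)\pmod{p^4}.
\]
So $\lambda$ is separated, with $\kappa=3$ and $k_0=5$. Modulo $p^4$ we have $R\equiv T(T-p)^3$ and
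\[
UZ\equiv(T-p)^2(T^2-pT+p^3)\equiv R+p^3T^2 .
\]
As $R\equiv T^4\pmod p$, it follows that $UZ/R\equiv1+p^3T^{-2}\pmod{p^4}$. Thus $\psi_1\equiv p^3$, and $\psi_j\equiv0$ for $j\ne1$, modulo $p^4$.
\end{proof}

Condition \eqref{H} has other solutions of the same type. For example, take $p=2$ and
\begin{equation}\label{small}
\lambda=(31,24,21,16,14,9,6,3)\vdash124 .
\end{equation}
Then $(a_j)=(22,14,10,4,0,-6,-10,-14)$, so $\kappa=3$ and $k_0=5$. Moreover
\[
UZ-R=-80T^3+568T^2-6592T+12320\equiv8T^2\pmod{16},
\]
and \eqref{H} follows as before.

\medskip
In the second construction the integers $a_j/p$ are much smaller than $p$. It uses Prouhet's classical splitting of subset sums according to parity.

\begin{lemma}\label{large}
For every sufficiently large prime $p$ there is a separated partition $\lambda$ that satisfies \eqref{H} and has $|\lambda|\le p\cdot2^{5\sqrt{\log_2p}}$.
\end{lemma}
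\begin{proof}
Set $e:=\lceil\sqrt{\log_2p}\,\rceil$ and $H:=2^{3e+2}$. Consider the $6e^2$ pairs $(k,s)$ with $k\in\{e,e+1,e+2\}$ and $0\le s<2e^2$. For each pair, write $s=q_1+\cdots+q_k$ with $0\le q_1\le\cdots\le q_k\le2e$, and put $w_l:=2^{l-1+q_l}$. The $w_l$ are distinct powers of $2$, so their $2^k$ subset sums are distinct, and these sums lie in $[0,H)$. Translate the sums by $-gH$, where $g\in\{1,\ldots,6e^2\}$ numbers the pair $(k,s)$. Let $\Xi^+_{k,s}$ consist of the translated sums over subsets of size $\equiv k\pmod2$, and let $\Xi^-_{k,s}$ consist of the others. Taking $k$ finite differences of $x^j$, with steps $w_1,\ldots,w_k$, we get
\begin{equation}\label{prouhet}
\sum_{\xi\in\Xi^+_{k,s}}\xi^j-\sum_{\xi\in\Xi^-_{k,s}}\xi^j=
\begin{cases}0&\text{if }0\le j<k,\\ k!\,2^{s+\binom k2}&\text{if }j=k.\end{cases}
\end{equation}

Choose a sign for each pair, and let $\Xi$ be the union of the chosen sets. It consists of $7e^22^e$ distinct negative integers. Put $d:=e+2$ and $b:=|\Xi|-2$. Define $a_j:=p(t-j)$ for $j\le t$, and let $a_{t+1}>\cdots>a_r$ be the elements of $p\,\Xi$. There is a unique sequence $\lambda$ with $\lambda_r=2$ that gives these numbers in \eqref{contents}. It has $\lambda_j-\lambda_{j+1}\ge p-2$ for $j<r$, so it is a separated partition of type $(d,b)$. For large $p$,
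\[
|\lambda|\le r\bigl(2+p(t+6e^2H)\bigr)=O(p\,e^42^{4e})\le p\cdot2^{5\sqrt{\log_2p}} .
\]
Also $t<p$, and hence $\kappa=d=e+2$.

It remains to choose the signs. Define integers $m_k$ by
\[
\sum_{k\ge0}m_kx^k=\prod_{l=1}^{t-1}(1-lx)\Big/\prod_{\xi\in\Xi}(1-\xi x).
\]
Then $UZ/R=T^{d-3}\sum_km_k(p/T)^k$, so $\psi_j=p^{e+j}m_{e+j}$. Condition \eqref{H} is automatic for $j\ge3$. For $j\le2$ it holds provided that
\begin{equation}\label{target}
m_e\equiv0,\qquad m_{e+1}\equiv p,\qquad m_{e+2}\equiv0\pmod{p^2}.
\end{equation}

By Newton's identities, $m_k$ equals $\frac1k\sum_{\xi\in\Xi}\xi^k$ plus a polynomial in the lower power sums of $\Xi$. By \eqref{prouhet}, changing the sign of $(k,s)$ from $-$ to $+$ therefore leaves $m_j$ unchanged for $j<k$ and adds $(k-1)!\,2^{\binom k2}2^s$ to $m_k$. The factor $(k-1)!\,2^{\binom k2}$ is prime to $p$, and $2^{2e^2}\ge p^2$. Using binary expansions, we can thus give $m_k$ any value modulo $p^2$ without changing the earlier $m_j$. Starting with all signs equal to $-$ and doing this for $k=e,e+1,e+2$ in turn, we obtain \eqref{target}.
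\end{proof}

\section{Consequences for Jantzen filtrations and sum formulas}\label{final}

We can now state the main result of the paper.

\begin{theorem}\label{main}
\begin{description}
\item[a)] Let $p$ be any prime and let $\lambda$ be a partition with eight parts that satisfies \eqref{eight}. Then $J^6(\lambda)$ is not gradable. The same holds for $p=2$ and the partition \eqref{small}.
\item[b)] For every sufficiently large prime $p$ there are $n\le p\cdot2^{5\sqrt{\log_2p}}<p^2$, a partition $\lambda\vdash n$ and an integer $k$ such that $J^k(\lambda)$ is not gradable.
\end{description}
In all these cases the left hand side of \eqref{JS} has a term that does not lift to a graded module for the KLR grading, or for any other admissible grading.
\end{theorem}
\begin{proof}
Combine Theorem \ref{crit} with Lemma \ref{eightrows}, the calculation for \eqref{small}, and Lemma \ref{large}.
\end{proof}

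For the next Corollary we extend scalars to $\Bbbk:=\ov\FF_p$. For $c\in\Bbbk^\times$, let $\theta_c$ be the automorphism of $\Bbbk\Si_n$ that multiplies the part of KLR degree $j$ by $c^j$. We write $Y^c$ for the twist of a module $Y$ by $\theta_c$.

\begin{corollary}\label{intrinsic}
Twisting by $\theta_c$ fixes the isomorphism class of every Specht module and every simple module. On the other hand, let $J$ be one of the non-gradable terms constructed for Theorem \ref{main}. Then $J^c\not\cong J$ whenever $c^2\ne1$. In particular, for such $c$ no isomorphism $(\ov S^\lambda)^c\to\ov S^\lambda$ preserves the Jantzen filtration.
\end{corollary}
\begin{proof}
A graded module is isomorphic to its twist, by rescaling its homogeneous components. This gives the first statement.

Choose $\ov\varepsilon$ of degree $0$. The automorphism $\theta_c$ preserves $\Bbbk\Si_{n-1}$ and fixes the idempotents that define $\F$. Hence $\F(J^c)$ is isomorphic to $\F(J)$, with $y$ and $z$ acting as $c^2y$ and $c^2z$. If $J^c\cong J$, then by Theorem \ref{crit} {\bf a)} both $z^b+\gamma y^{b+1}$ and $z^b+c^2\gamma y^{b+1}$ annihilate $\F(J)$. Since $y^{b+1}$ does not, we get $c^2=1$.
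\end{proof}

Let $\mathcal S$ be the Schur algebra $S(n,n)$ over $\FF$, with Weyl modules $\Delta(\nu)$. Let $f\in\mathcal S$ be the idempotent of weight $(1^n)$, so that $f\mathcal Sf=\FF\Si_n$. We write $\lambda'$ for the conjugate of $\lambda$.

\begin{corollary}\label{weyl}
Let $\lambda$ be as in Theorem \ref{main}. Consider any grading on $\mathcal S$ for which $f$ has degree $0$ and the induced grading on $\FF\Si_n$ is admissible. Then some term of the Jantzen filtration of $\Delta(\lambda')$ admits no compatible grading.
\end{corollary}
\begin{proof}
The $(1^n)$-weight space of the Weyl lattice is the dual of $S^{\lambda'}$, see \cite[\S6.3]{Gr}. By \cite[8.15]{J1} its reduction is $\ov S^\lambda\otimes{\rm sgn}$. It is therefore a torsion-free quotient of $P^\lambda\otimes{\rm sgn}$ with the character of $S^\lambda\otimes{\rm sgn}$, and so by \eqref{triang} it is isomorphic to $S^\lambda\otimes{\rm sgn}$.

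Distinct weight spaces are orthogonal for the contravariant form, and the invariant form on $S^\lambda$ is unique up to a scalar. Hence $f$ takes the Jantzen filtration of $\Delta(\lambda')$ to the filtration by the $J^k(\lambda)\otimes{\rm sgn}$, up to a shift of $k$. The sign automorphism sends $L_k$ to $-L_k$, so it takes admissible gradings to admissible gradings. The Corollary now follows from Theorem \ref{main}.
\end{proof}

\begin{remark}\rm
Let $V$ be the natural $GL_8$-module over $\OO$. The lattice of highest weight vectors of weight $\lambda$ in the tilting module $V^{\otimes n}$ is $S^\lambda$, and the filtration that Andersen attaches to it in \cite{A} is $J^\bullet(\lambda)$. So Theorem \ref{main} {\bf a)} also applies to tilting filtrations, for one fixed group and all $p$.
\end{remark}

\begin{remark}\rm
One can force gradedness by replacing $J^k(\lambda)$ with the span $J^k_+$ of the highest homogeneous components of its elements, or with the span $J^k_-$ of the lowest ones. Both are graded submodules with the same composition factors as $J^k(\lambda)$, so both filtrations satisfy \eqref{JS}. But in our examples they have different graded sums. Indeed, the degrees of $\bigwedge^{\rm top}J^k_+$ and $\bigwedge^{\rm top}J^k_-$ are the highest and lowest degrees occurring in $\bigwedge^{\rm top}J^k(\lambda)$, and these agree only when $J^k(\lambda)$ is a graded subspace.
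\end{remark}

\begin{remark}\rm
Our results concern the classical, $p$-adic filtration. A filtration defined by a graded deformation, such as the one in \cite{HR}, is graded by construction and is not affected.

For partitions with two parts the classical filtration is graded too. In that case $\ov S^\lambda$ is multiplicity free \cite[24.15]{J1}, so it has finitely many submodules, and these are fixed by the connected group $\{\theta_c\}$. We have not determined what happens for partitions with three to seven parts.
\end{remark}

\end{document}
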